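\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\J}{\mathbb{J}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title{Quasi-Euclidean subrings of $\mathbb Q[x]$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using the signs of the entries of unimodular $2\times2$ matrices, we give a short proof of a theorem of Glivick\'y and \v Saroch: their subrings $R_\tau$ of $\Q[x]$ are quasi-Euclidean, yet no norm makes them $k$-stage Euclidean for a finite $k$. Up to isomorphism, $2^\omega$ of these rings are PIDs and $2^\omega$ are not UFDs. The argument is self-contained and needs no rewriting or comparison of division chains.
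\end{abstract}

\maketitle

In a Euclidean domain, the norm drops after a single division with remainder. Cooke \cite{Coo} proposed to allow $k$ divisions, or even an unbounded finite number of them. This leads to the $k$-stage Euclidean and the quasi-Euclidean domains, respectively. He left open whether a quasi-Euclidean domain can fail to be $2$-stage Euclidean, and Chen and Leu \cite{CL} showed that it can.

Glivick\'y and \v Saroch proved much more in \cite{GS}. To each profinite integer $\tau$ they attached a subring $R_\tau$ of $\Q[x]$, and they showed that \emph{every $R_\tau$ is quasi-Euclidean, that no $R_\tau$ is $k$-stage Euclidean for any norm and any positive integer $k$, and that the family contains $2^\omega$ pairwise nonisomorphic PIDs as well as $2^\omega$ pairwise nonisomorphic non-UFDs.} The rings were studied further in \cite{GSS}, where this theorem is quoted, and in \cite{P}, which places the principal ones in a larger class of Dedekind domains. The original proof is the only one we know that covers all $k$.

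Most of the work in that proof goes into showing that remainders cannot decrease quickly. An arbitrary division chain is rewritten by two transformations until all quotients after the first are positive. A case analysis compares the result with the chain of least nonnegative remainders, and the latter is then transferred to $\Z$; see \cite[3.5--3.8]{GS}.

In this paper, we prove the whole theorem without these steps. They are replaced by one observation: over a discretely ordered ring, a matrix with the sign pattern $\left(\begin{smallmatrix}+&+\\-&+\end{smallmatrix}\right)$ has determinant at least $2$. This applies to every chain as it stands, whatever the signs and degrees of its quotients (Lemma~\ref{lem:sign} and Theorem~\ref{thm:stage}). The other two parts also become simpler. Euclid's algorithm on a single coefficient replaces the five-component descent function of \cite{GS} (Theorem~\ref{thm:quasi}), and both cardinalities come from the countability of the isomorphism classes (Proposition~\ref{prop:count}).

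\subsection*{Acknowledgements}

Besides the rings, we borrow from \cite{GS} the criterion for being a PID, the choice $\tau_p\equiv\lfloor\log p\rfloor \pmod p$, and the idea of testing a divisor $b$ against a rational multiple of $b$ adjusted by a constant. The multipliers we use are ratios of Fibonacci numbers, which appear there as an extremal case. Arguing with an element of least norm goes back to Motzkin \cite{M}. Over $\Z$, the observation on signs is the classical fact that edges of the Farey graph do not cross. For continued fractions as paths in this graph, see \cite{BHS}, and for a version of the graph over other rings, see \cite{H}. Products of elementary matrices over discretely ordered rings were studied by Cohn \cite{Coh}. No result of these papers is assumed below.

\section{Preliminaries}

All rings are commutative domains. We write $\mathbb P$ for the set of primes, $\J_p$ for the ring of $p$-adic integers, and $\mathrm v_p$ for the $p$-adic valuation. By convention, $\deg 0=-1$.

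\subsection{Division chains}

Let $a,b$ be elements of a ring $R$, and let $l\geq1$. An \emph{$l$-stage division chain} starting from $(a,b)$ consists of arbitrary quotients $q_1,\dots,q_l\in R$ and the remainders
\[
r_{-1}=a,\qquad r_0=b,\qquad r_i=r_{i-2}-q_ir_{i-1}\quad(1\leq i\leq l).
\]
It is \emph{terminating} if $r_l=0$. The ring $R$ is \emph{quasi-Euclidean} if a terminating chain starts from every pair $(a,b)$ with $b\neq0$. Such a ring is B\'ezout, because the ideal $r_{i-1}R+r_iR$ does not depend on $i$.

Equivalently, one may ask for a function $\phi:R^2\to\N$ such that, whenever $b\neq0$, some $q$ satisfies $\phi(b,a-qb)<\phi(a,b)$. Indeed, such a function yields terminating chains by descent. Conversely, put $\phi(a,0)=0$ and let $\phi(a,b)$, for $b\neq 0$, be the length of a shortest terminating chain.

A \emph{norm} is a function $N:R\to\N$ vanishing exactly at $0$. We call $R$ \emph{$k$-stage Euclidean with respect to $N$} if every pair $(a,b)$ with $b\neq0$ admits an $l$-stage chain with $l\leq k$ and $N(r_l)<N(b)$.

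\subsection{Discrete orders}

A linearly ordered ring is \emph{discretely ordered} if $|u|\geq1$ for each of its nonzero elements $u$. We order $\Q[x]$ by calling a polynomial positive when its leading coefficient is positive. Every subring $R\subseteq\Q[x]$ with $R\cap\Q=\Z$ is then discretely ordered.

\section{The examples}

For $\tau=(\tau_p)\in\prod_{p\in\mathbb P}\J_p$, the ring introduced in \cite{GS} is
\[
R_\tau=\{f\in\Q[x]\mid f(\tau_p)\in\J_p\text{ for all }p\in\mathbb P\}.
\]
Thus, for $h\in\Z[x]$ and a nonzero integer $n$, we have $h/n\in R_\tau$ if and only if $h(\tau_p)\in n\J_p$ for each prime $p$ dividing $n$. In particular, $\Z[x]\subseteq R_\tau$.

\begin{lem}\label{lem:basic}
The following hold for every $\tau$:
\begin{enumerate}
\item $R_\tau\cap\Q=\Z$, so $R_\tau$ is discretely ordered and its only units are $\pm1$;
\item $R_\tau+\Q=\Q[x]$;
\item the subset $R_\tau$ of $\Q[x]$ determines $\tau$.
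\end{enumerate}
\end{lem}

\begin{proof}
(1) A rational number lying in every $\J_p$ is an integer.

(2) Let $h\in\Z[x]$ and $n\geq1$. The Chinese Remainder Theorem gives $z\in\Z$ with $h(\tau_p)-z\in n\J_p$ for all $p\mid n$. Then $h/n-z/n\in R_\tau$.

(3) For $z\in\Z$ and $e\geq1$, we have $(x-z)/p^e\in R_\tau$ exactly when $\tau_p\equiv z\pmod{p^e}$.
\end{proof}

\section{Properties of the examples}

\subsection{Finding terminating chains}

After one division, it is enough to watch a single coefficient.

\begin{thm}\label{thm:quasi}
Every $R_\tau$ is quasi-Euclidean, and hence B\'ezout.
\end{thm}

\begin{proof}
Let $a,b\in R_\tau$ with $d=\deg b\geq0$. It suffices to find a chain starting from $(a,b)$ with $\deg r_l<d$. If $r_l\neq0$, we can then continue from $(r_{l-1},r_l)$ by induction on $d$.

Write $a=fb+s$ in $\Q[x]$ with $\deg s<d$. By Lemma~\ref{lem:basic}(2), there is $q_1\in R_\tau$ with $f-q_1\in\Q$. Then $r_1=a-q_1b=(f-q_1)b+s$ has degree at most $d$, and we may assume that it has degree exactly $d$. Write the leading coefficients of $b$ and $r_1$ as $m/n$ and $m'/n$ with integers $m,m',n$. Now continue the chain with the quotients of Euclid's algorithm for $(m,m')$ in $\Z$. These quotients are integers, so all the new remainders have degree at most $d$, and the coefficient of $x^d$ in the last one is $0$.
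\end{proof}

\subsection{Counting the PIDs and the non-UFDs}

We begin with a form of the criterion \cite[Lemma~3.3]{GS}.

\begin{lem}\label{lem:PID}
The following conditions are equivalent:
\begin{enumerate}
\item $R_\tau$ is a PID;
\item $R_\tau$ is a UFD;
\item each nonzero $h\in\Z[x]$ is divisible in $R_\tau$ by only finitely many integers.
\end{enumerate}
\end{lem}

\begin{proof}
The implication $(1)\Rightarrow(2)$ is standard. In a UFD with finitely many units, a nonzero element has finitely many divisors, so $(2)\Rightarrow(3)$.

Assume (3). Clearing denominators, we see that it holds for all nonzero $h\in R_\tau$. In a nonzero ideal $I$, choose a nonzero $g$ of least degree. There is a largest positive integer $n$ with $g/n\in I$, and after replacing $g$ by $g/n$ we may assume that it is $1$. Given $f\in I$, Theorem~\ref{thm:quasi} yields $e\in I$ with $fR_\tau+gR_\tau=eR_\tau$. By the minimality of the degree, $g/e\in R_\tau\cap\Q=\Z$. Hence $g/e=\pm1$ and $f\in gR_\tau$. So $I=gR_\tau$.
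\end{proof}

\begin{prop}\label{prop:count}
Up to isomorphism, exactly $2^\omega$ of the rings $R_\tau$ are PIDs, and exactly $2^\omega$ are not UFDs.
\end{prop}

\begin{proof}
Fix $\sigma$. An isomorphism $R_\sigma\to R_\tau$ sending $x$ to $g$ must send each element $h/n$, where $h\in\Z[x]$, to $h(g)/n$. So $g\in\Q[x]$ determines $R_\tau$, and therefore $\tau$, by Lemma~\ref{lem:basic}(3). Each isomorphism type thus occurs for only countably many of the $2^\omega$ parameters, and it is enough to find $2^\omega$ parameters of each kind.

There are $2^\omega$ parameters with $\tau_2=0$. For these, every power of $2$ divides $x$ in $R_\tau$, so $R_\tau$ is not a UFD by Lemma~\ref{lem:PID}.

There are also $2^\omega$ parameters such that each $\tau_p$ lies in $\lfloor\log p\rfloor+p\J_p$ and is transcendental over $\Q$. Take one of them, and let $0\neq h\in\Z[x]$. Then $h(\tau_p)\neq0$ for all $p$. For large $p$, we have $0<|h(\lfloor\log p\rfloor)|<p$, whence $\mathrm v_p(h(\tau_p))=0$. Therefore $\prod_p p^{\mathrm v_p(h(\tau_p))}$ is a positive integer, and its divisors are the only integers dividing $h$ in $R_\tau$. By Lemma~\ref{lem:PID}, $R_\tau$ is a PID.
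\end{proof}

\subsection{Ruling out a bounded number of stages}

This part is independent of the previous two subsections. Put
\[
M=\begin{pmatrix}2&1\\1&1\end{pmatrix}\in\mathrm{SL}_2(\Z).
\]

\begin{lem}\label{lem:sign}
Consider any $l$-stage division chain starting from $(a,b)$ in a discretely ordered ring $R$, and put $\binom st=M^{-l}\binom ab$. Then
\[
r_l=\pm(us+vt)
\]
for some nonnegative $u,v\in R$, not both zero.
\end{lem}

\begin{proof}
Define row vectors by $w_{-1}=(1,0)$, $w_0=(0,1)$ and $w_i=w_{i-2}-q_iw_{i-1}$. Then $r_i=w_i\binom ab$, and the matrix with rows $w_{i-1},w_i$ has determinant $\pm1$. In particular, $w_i\neq0$. Since $r_l=w_lM^l\binom st$, it suffices to show that the two entries of $w_iM^i$ have a nonnegative product for every $i\geq0$.

This is true for $i=0$. Suppose that $w_{i-1}M^{i-1}=\pm(u,v)$ with $u,v\geq0$ not both zero, and write $w_iM^i=(y,z)$. As $w_{i-1}M^i=\pm(2u+v,\,u+v)$ and $\det M=1$, we get
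\[
(2u+v)z-(u+v)y=\pm1.
\]
If $yz<0$, the left-hand side has absolute value $(2u+v)|z|+(u+v)|y|\geq2$, because the order is discrete. Hence $yz\geq0$.
\end{proof}

\begin{thm}\label{thm:stage}
No $R_\tau$ is $k$-stage Euclidean, for any positive integer $k$ and any norm $N$.
\end{thm}

\begin{proof}
Among the nonconstant elements of $R_\tau$, choose $b$ of least norm. Put $\binom mn=M^k\binom11$. By Lemma~\ref{lem:basic}(2), there is $c\in\Q$ such that $a=\frac mn b+c$ lies in $R_\tau$.

Take any $l$-stage chain starting from $(a,b)$ with $l\leq k$. The elements $s,t$ of Lemma~\ref{lem:sign} are given by
\begin{equation}\label{eq:st}
\binom st=M^{-l}\binom ab=\frac bn\,M^{k-l}\binom11+M^{-l}\binom c0.\tag{$*$}
\end{equation}
Each of them is a positive rational multiple of $b$ plus a constant. So $s$ and $t$ are nonconstant and have the same sign. By Lemma~\ref{lem:sign}, $r_l=\pm(us+vt)$ with $u,v\geq0$ not both zero. Leading terms cannot cancel in this sum, so $r_l$ is nonconstant. Thus $N(r_l)\geq N(b)$ for every such chain.
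\end{proof}

This completes the proof of the theorem of Glivick\'y and \v Saroch.

\begin{rem}
The same lemma gives more: \emph{a discretely ordered ring $R\neq\Z$ is never $k$-stage Euclidean for a finite $k$.} Suppose that it is, choose $b\in R\setminus\Z$ of least norm, and let $m,n$ be as above. By discreteness, an element of $R$ lies in $\Z$ exactly when its absolute value is bounded by an integer. We work in the ordered field of fractions of $R$, and first find a substitute for Lemma~\ref{lem:basic}(2).

Concatenating chains that lower the norm, we get a terminating chain starting from $(mb,n)$, say with $j$ stages. Let $w_i=(y_i,z_i)$ be its row vectors, as in the proof of Lemma~\ref{lem:sign}. Then $y_0=0$, while $y_j\neq0$ and $-z_j/y_j=mb/n$. Let $e$ be the last index with $y_e=0$. The determinant condition shows that $y_{e+1}$ is a unit, so $a=-z_{e+1}/y_{e+1}\in R$. It also gives
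\[
\left|\frac{z_{i+1}}{y_{i+1}}-\frac{z_i}{y_i}\right|=\frac1{|y_iy_{i+1}|}\leq1\qquad(e<i<j).
\]
Hence $|na-mb|\leq nj$, so $na-mb\in\Z$ and $c=a-mb/n$ is rational.

Now take a chain starting from $(a,b)$ with $l\leq k$ stages. By \eqref{eq:st}, the elements $s,t$ have the same sign and exceed every integer in absolute value. Lemma~\ref{lem:sign} gives $|r_l|\geq\min(|s|,|t|)$. So $r_l\notin\Z$, and no such chain lowers the norm, a contradiction.
\end{rem}

\subsection*{Open question}

Glivick\'y and \v Saroch ask whether, for $k>2$, the class of $k$-stage Euclidean domains is strictly larger than the class of $(k-1)$-stage Euclidean ones. We do not settle this. By the remark, a domain separating the two classes cannot carry a discrete order.

\end{document}
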